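# A short proof of weak subsampling for strong SDP relaxations of unique games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barak, Hardt, Holenstein and Steurer proved that every "reasonable" semidefinite relaxation of a unique game keeps its value, up to a factor 9 and an additive $\varepsilon$, on a random induced subgraph of large constant average degree. We give a short self-contained proof. It uses no subsampling theorem for CSPs, no dimension reduction, no nets and no proxy game. It also improves the factor from 9 to 3 and shows that, for a fixed alphabet, average degree $O(\varepsilon^{-2})$ suffices.

## 1. Introduction

### Setting

A unique game $\mathcal G$ consists of a simple $\Delta$-regular graph $G=(V,E)$ on $n$ vertices, an alphabet $[R]$, and a permutation $\pi_{j\leftarrow i}=\pi_{i\leftarrow j}^{-1}$ of $[R]$ for each edge $ij$. Put $\Omega=V\times[R]$ and $H=\mathbb R^{nR}$, with Euclidean norm $|\cdot|$. We write $\operatorname{avg}$ for a uniform average. The cost of a vector assignment $x\colon\Omega\to H$ is

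$$
\operatorname{cost}(x)=\operatorname*{avg}_{ij\in E}\ \operatorname*{avg}_{a\in[R]}\ \bigl|x_{i,a}-x_{j,\pi_{j\leftarrow i}(a)}\bigr|^2 .
$$

For $S\subseteq V$, let $\operatorname{cost}_S(x)$ be the same average over the edges inside $S$, or $0$ if there are none.

A relaxation is a nonempty convex set $\mathcal M$ of positive semidefinite $\Omega\times\Omega$ matrices. Call $x$ *feasible* if its Gram matrix lies in $\mathcal M$. Following [BHHS, Definition 7.1], $\mathcal M$ is *reasonable* if every feasible $x$ has two properties:

1. $|x_{i,a}|\le1$ for all $i,a$.
2. For every map $F\colon V\to V$ and all permutations $\pi_i$ of $[R]$, the assignment $(i,a)\mapsto x_{F(i),\pi_i(a)}$ is feasible.

Examples are the basic SDP strengthened by triangle inequalities or by rounds of the Lasserre hierarchy. Let $\operatorname{sdp}_{\mathcal M}(\mathcal G)$ and $\operatorname{sdp}_{\mathcal M}(\mathcal G[S])$ be the infima of $\operatorname{cost}(x)$ and $\operatorname{cost}_S(x)$ over feasible $x$.

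Throughout, $S$ is a uniformly random set of exactly $m=\delta n$ vertices, and $d=\delta\Delta$.

### The known theorem and the new one

The main theorem of Barak, Hardt, Holenstein and Steurer [BHHS, Theorem 7.2] states that, for $d=\operatorname{poly}(1/\varepsilon)$,

$$
\tfrac19\operatorname{sdp}_{\mathcal M}(\mathcal G)-\varepsilon\ \le\ \mathbb E\operatorname{sdp}_{\mathcal M}(\mathcal G[S])\ \le\ \operatorname{sdp}_{\mathcal M}(\mathcal G)+\varepsilon .
$$

We prove the following sharper form.

**Theorem 1.** *Let $\mathcal M$ be reasonable. Let $\tau\ge1$ satisfy $\sum_a|x_{i,a}|^2\le\tau$ for all feasible $x$ and all $i$; one can always take $\tau=R$. Then*

$$
\tfrac13\operatorname{sdp}_{\mathcal M}(\mathcal G)-50\sqrt{\tau/d}\ \le\ \mathbb E\operatorname{sdp}_{\mathcal M}(\mathcal G[S])\ \le\ \operatorname{sdp}_{\mathcal M}(\mathcal G)+12/\sqrt d .
$$

*In particular, both additive errors are at most $\varepsilon$ when $\delta\ge2500\,\tau\,\varepsilon^{-2}\Delta^{-1}$.*

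The parameter $\tau$ is not a loss relative to [BHHS]. Their $\operatorname{poly}(1/\varepsilon)$ treats $R$ as a constant: their proof uses a net of size exponential in $R$, so it needs $d$ at least linear in $R$. Section 4 shows that for general reasonable relaxations the statement is false without some dependence on $R$. Under the normalization $\sum_a|x_{i,a}|^2=1$ of [BHHS, Section 3], we have $\tau=1$ and our bound does not involve $R$.

### What is simpler

To my knowledge, the proof in [BHHS] is the only one in the literature. It has five parts:

- (a) a subsampling theorem for general CSPs, proved by concentration with pruning and a hybrid analysis of a greedy algorithm;
- (b) dimension reduction and nets, which turn a basic SDP into a CSP;
- (c) a proxy theorem comparing the subsamples of $\mathcal G$ and of its third power;
- (d) a total variation estimate for the subsampled third power;
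- (e) a decoding in which each vertex copies a random sampled neighbor.

Part (a) has recently been revisited. Bernasconi et al. [BCCFM] treat large arity. Bei and Wu [BW], Bender and Krauthgamer [BK], and He [He] obtain the optimal $\varepsilon^{-2}$ sample size for Max-Cut and related problems. These three proofs combine symmetrization and contraction with a further argument that compares two optima: a comparison lemma, a minimax argument and spectral truncation, respectively. All these results concern optimization over a product of local domains, which $\mathcal M$ need not be. Substituting them into the proof above still leaves (c)–(e).

We keep only the decoding (e), and we prove no subsampling theorem for an auxiliary optimization problem. The new step is to complete a square using the matrix $K=\frac14(3A+2A^2-A^3)$, where $A$ is the walk matrix of the game. This bounds the loss of the decoding directly by the difference between one sample average and its population average (Section 2). Symmetrization and contraction then bound that difference (Section 3).

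The tools of Section 3 are standard. The contraction principle is from [LT], and we include its short proof. Rudelson and Vershynin [RV] applied it to random submatrices. Enlarging a sample-dependent domain so that it is invariant under swaps is also done in [BK], who credit Mendelson and Philips. We pass from vectors to scalars by the classical Gaussian embedding of $\ell_2$ into $L_1$.

## 2. Proof of Theorem 1

All costs of feasible assignments lie in $[0,4]$, so we may assume $d\ge1$.

Write $p\sim q$ if $p=(i,a)$ and $q=(j,\pi_{j\leftarrow i}(a))$ for an edge $ij$. This defines a $\Delta$-regular graph on $\Omega$. Let $A$ be its adjacency matrix divided by $\Delta$. It is symmetric and stochastic, so its spectrum lies in $[-1,1]$. For $f,g\colon\Omega\to H$, put $\langle f,g\rangle=\operatorname{avg}_p f_p\cdot g_p$ and $\|f\|^2=\langle f,f\rangle$. Averaging over ordered adjacent pairs, we have

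$$
\langle f,Ag\rangle=\operatorname*{avg}_{p\sim q}f_p\cdot g_q,
\qquad
\operatorname{cost}(x)=\operatorname*{avg}_{p\sim q}|x_p-x_q|^2 .
$$

For $p=(i,a)$, define the sampling weight and the relative degree into the sample by

$$
w_p=\frac{\mathbf 1[i\in S]}{\delta},\qquad r_p=(Aw)_p=\frac{|N(i)\cap S|}{d},
$$

where $N(i)$ is the neighborhood of $i$ in $G$. Note that $\operatorname{avg}_p w_p=1$. All errors caused by uneven degrees will be bounded by multiples of

$$
\eta=\operatorname*{avg}_p\Bigl[(1+w_p)\,|r_p-1|+(r_p-1)^2\Bigr].
$$

The count $|N(i)\cap S|$ is hypergeometric with mean $d$. Conditioned on $i\in S$, it is hypergeometric with mean $\Delta\frac{m-1}{n-1}=d-b$, where $0\le b\le1$. A hypergeometric variable has variance at most its mean, and $(d-b)+b^2\le d$. So $\mathbb E(r_p-1)^2\le1/d$, with or without the conditioning. By Cauchy–Schwarz,

$$
\mathbb E\,\eta\le 2/\sqrt d+1/d\le3/\sqrt d. \tag{1}
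$$

Now fix $S$ and a feasible $x$, and put $z_p=w_px_p$.

### Step 1: the cost on the sample

Let $\mu=\operatorname{avg}_{p\sim q}w_pw_q=\operatorname{avg}_pw_pr_p$, so that $|\mu-1|\le\eta$. By the definition of $\operatorname{cost}_S$,

$$
\mu\operatorname{cost}_S(x)=\operatorname*{avg}_{p\sim q}w_pw_q|x_p-x_q|^2
=2\operatorname*{avg}_p w_pr_p|x_p|^2-2\langle z,Az\rangle . \tag{2}
$$

The left side is within $4\eta$ of $\operatorname{cost}_S(x)$.

This already gives the upper bound of the theorem. For $p\sim q$ we have $\mathbb E\,w_pw_q\le1$. Hence every fixed feasible $x$ satisfies $\mathbb E\operatorname{cost}_S(x)\le\operatorname{cost}(x)+4\,\mathbb E\eta$, and (1) applies.

For the lower bound, replace $r_p$ by $1$ on the right of (2). This changes it by at most $2\eta$, so

$$
\operatorname{cost}_S(x)\ \ge\ 2\langle z,x\rangle-2\langle z,Az\rangle-6\eta. \tag{3}
$$

### Step 2: decoding

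Each vertex $i$ independently picks a uniformly random $j\in N(i)\cap S$ and sets $\tilde x_{i,a}=x_{j,\pi_{j\leftarrow i}(a)}$ for all $a$. A vertex with no neighbor in $S$ keeps its own vectors. By property 2, $\tilde x$ is feasible.

In this step, $\mathbb E$ refers to these choices. Let $u_p=\mathbb E\,\tilde x_p$ and $v_p=\mathbb E|\tilde x_p|^2$, so $|u_p|\le1$ and $0\le v_p\le1$. The two ends of an edge choose independently, so

$$
\operatorname{sdp}_{\mathcal M}(\mathcal G)\le\mathbb E\operatorname{cost}(\tilde x)
=2\operatorname*{avg}_p v_p-2\operatorname*{avg}_{p\sim q}u_p\cdot u_q .
$$

By construction, $r_pu_p=(Az)_p$ and $r_pv_p=\sum_qA_{pq}w_q|x_q|^2$, also when $r_p=0$. Therefore

$$
\operatorname*{avg}_p r_pv_p=\langle z,x\rangle,
\qquad
\operatorname*{avg}_{p\sim q}r_pr_q\,u_p\cdot u_q=\langle z,A^3z\rangle .
$$

Deleting the factor $r_p$ changes the first average by at most $\eta$. Deleting $r_pr_q$ changes the second by at most $2\eta$, because

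$$
|r_pr_q-1|\le|r_p-1|+|r_q-1|+\tfrac12(r_p-1)^2+\tfrac12(r_q-1)^2 .
$$

Thus

$$
\operatorname{sdp}_{\mathcal M}(\mathcal G)\ \le\ 2\langle z,x\rangle-2\langle z,A^3z\rangle+6\eta. \tag{4}
$$

### Step 3: completing the square

If $z$ were equal to $x$, we could compare (3) and (4) using $1-t^3\le3(1-t)$ on $[-1,1]$. Instead, put

$$
K=\tfrac14(3A+2A^2-A^3)=\bigl(I-\tfrac14(I-A)^2\bigr)A,\qquad y=Kz .
$$

The matrix $I-\frac14(I-A)^2$ has spectrum in $[0,1]$, so $\|y\|\le\|Az\|$. Hence

$$
3\langle z,Az\rangle-\langle z,A^3z\rangle=4\langle z,y\rangle-2\|Az\|^2\le4\langle z,y\rangle-2\|y\|^2 .
$$

Subtracting three times (3) from (4) now gives

$$
\operatorname{sdp}_{\mathcal M}(\mathcal G)-3\operatorname{cost}_S(x)
\le4\operatorname*{avg}_p\Bigl[w_p\bigl(2x_p\cdot y_p-|x_p|^2\bigr)-|y_p|^2\Bigr]+24\eta .
$$

Let $h(t)=\max_{0\le s\le1}(2st-s^2)$. This function is $2$-Lipschitz, and since $|x_p|\le1$,

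$$
2x_p\cdot y_p-|x_p|^2\ \le\ h(|y_p|)\ \le\ |y_p|^2 .
$$

So the square bracket is at most $(w_p-1)\,h(|y_p|)$.

Put $\rho=\sqrt{\tau m}/\delta$. For $T\subseteq V$, let $B_T$ be the set of all $z\colon\Omega\to H$ that vanish outside $T\times[R]$ and satisfy $\sum_q|z_q|^2\le\rho^2$. Our $z$ lies in $B_S$. We have shown that, for every $S$ and every feasible $x$,

$$
\operatorname{sdp}_{\mathcal M}(\mathcal G)\le3\operatorname{cost}_S(x)+4Z+24\eta,
\qquad\text{where}\quad
Z=\sup_{z\in B_S}\ \operatorname*{avg}_p\,(w_p-1)\,h\bigl(|(Kz)_p|\bigr). \tag{5}
$$

**Lemma 2.** $\ \mathbb E\,Z\le19\sqrt{\tau/d}$.

The lemma is proved in the next section. In (5), take the infimum over $x$ and then the expectation over $S$. With (1), this gives

$$
\operatorname{sdp}_{\mathcal M}(\mathcal G)\le3\,\mathbb E\operatorname{sdp}_{\mathcal M}(\mathcal G[S])+(76+72)\sqrt{\tau/d}.
$$

Dividing by 3 proves the lower bound of Theorem 1. ∎

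## 3. Proof of Lemma 2

Below, the $\sigma_i$ are independent uniform signs.

**Contraction principle.** *If $Y\subset\mathbb R^L$ is nonempty and bounded, and $\varphi\colon\mathbb R\to\mathbb R$ is $\lambda$-Lipschitz, then*

$$
\mathbb E\sup_{t\in Y}\sum_i\sigma_i\varphi(t_i)\le\lambda\,\mathbb E\sup_{t\in Y}\sum_i\sigma_it_i .
$$

*Proof.* Replace $\varphi(t_i)$ by $\lambda t_i$ for one index $i$ at a time. Fix the other signs, and let $c(t)$ be the sum of the other terms. The expectation over $\sigma_i$ is

$$
\tfrac12\sup_{t,t'}\bigl[c(t)+c(t')+\varphi(t_i)-\varphi(t_i')\bigr]
\le\tfrac12\sup_{t,t'}\bigl[c(t)+c(t')+\lambda|t_i-t_i'|\bigr].
$$

By the symmetry between $t$ and $t'$, the absolute value can be dropped. The result is $\mathbb E_{\sigma_i}\sup_t[c(t)+\sigma_i\lambda t_i]$. ∎

Fix a label $a$, and put $f_i(z)=h(|(Kz)_{i,a}|)$. Define

$$
Z_a=\sup_{z\in B_S}\Bigl[\frac1m\sum_{i\in S}f_i(z)-\frac1n\sum_{i\in V}f_i(z)\Bigr].
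$$

Since $Z\le\operatorname{avg}_aZ_a$, it suffices to bound $\mathbb E Z_a$.

**Symmetrization.** Let $S'$ be an independent copy of $S$, and let $T=S\cup S'$. The average over $V$ is the expected average over $S'$, and $B_S\subseteq B_T$. Therefore

$$
\mathbb E Z_a\le\frac1m\,\mathbb E\sup_{z\in B_T}\Bigl[\sum_{i\in S\setminus S'}f_i(z)-\sum_{i\in S'\setminus S}f_i(z)\Bigr].
$$

Match $S\setminus S'$ with $S'\setminus S$ uniformly at random. Exchange the two members of each pair independently with probability $\frac12$. This preserves the distribution of $(S,S')$, leaves $T$ unchanged, and multiplies the contribution of each pair by an independent sign. Splitting the supremum into its two symmetric halves gives

$$
\mathbb E Z_a\le\frac2m\,\mathbb E\sup_{z\in B_T}\sum_{i\in S\setminus S'}\sigma_if_i(z). \tag{6}
$$

**Contraction.** Fix $S$ and $S'$. Sums over $i$ in this paragraph range over $S\setminus S'$. Let $k_i\in\mathbb R^{T\times[R]}$ be row $(i,a)$ of $K$, restricted to the columns in $T\times[R]$. Put

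$$
C(\sigma)=\max_{\xi\in\mathbb R^{T\times[R]},\ |\xi|\le1}\ \sum_i\sigma_i\,|k_i\cdot\xi|\ \ge0 .
$$

The contraction principle for $\varphi(t)=|t|$ gives

$$
\mathbb E_\sigma C(\sigma)\le\mathbb E_\sigma\Bigl|\sum_i\sigma_ik_i\Bigr|\le\Bigl(\sum_i|k_i|^2\Bigr)^{1/2}.
$$

Given $z\in B_T$, take a standard Gaussian vector $g\in H$ and set $\xi_q=g\cdot z_q$. Then $\mathbb E_g|\xi|\le\rho$ and $k_i\cdot\xi=g\cdot(Kz)_{i,a}$. Hence, for every $\sigma$,

$$
\sum_i\sigma_i|(Kz)_{i,a}|=\sqrt{\pi/2}\ \mathbb E_g\sum_i\sigma_i|k_i\cdot\xi|\le\sqrt{\pi/2}\ \rho\,C(\sigma).
$$

The contraction principle for $\varphi=h$ therefore gives

$$
\mathbb E_\sigma\sup_{z\in B_T}\sum_i\sigma_if_i(z)
\le2\,\mathbb E_\sigma\sup_{z\in B_T}\sum_i\sigma_i|(Kz)_{i,a}|
\le\sqrt{2\pi}\,\rho\Bigl(\sum_i|k_i|^2\Bigr)^{1/2}. \tag{7}
$$

**A second moment.** Let $\kappa_{ij}=\sum_b|K_{(i,a),(j,b)}|$. For $\ell\ge1$, the sum $\sum_b(A^\ell)_{(i,a),(j,b)}$ is the probability that an $\ell$-step random walk in $G$ from $i$ ends at $j$. This is at most $1/\Delta$. The coefficients of $K$ as a polynomial in $A$ have absolute values summing to $\frac32$, so

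$$
\kappa_{ij}\le\frac3{2\Delta},\qquad\sum_j\kappa_{ij}\le\frac32 .
$$

Also $\Pr[i\in T]\le2\delta$, and $\Pr[i,j\in T]\le4\delta^2$ for $i\ne j$. Using $\delta\Delta\ge1$, we get

$$
\mathbb E\sum_{i\in S\setminus S'}|k_i|^2\le\mathbb E\sum_{i,j\in T}\kappa_{ij}^2
\le n\Bigl(4\delta^2\cdot\frac9{4\Delta}+2\delta\cdot\frac9{4\Delta^2}\Bigr)\le\frac{14\,\delta^2n}{\Delta}.
$$

Combining this with (6), (7) and Jensen's inequality,

$$
\mathbb E Z_a\le\frac2m\cdot\sqrt{2\pi}\cdot\frac{\sqrt{\tau m}}{\delta}\cdot\delta\sqrt{\frac{14n}{\Delta}}
=2\sqrt{28\pi}\,\sqrt{\frac\tau d}\le19\sqrt{\frac\tau d}. \qquad\blacksquare
$$

This completes the proof of Theorem 1. Convexity of $\mathcal M$ was never used.

## 4. Some dependence on the alphabet is necessary

This section is not needed for Theorem 1. It justifies the remark that the polynomial in [BHHS] must be allowed to depend on $R$.

**Proposition 3.** *For every $m\ge2$, there are a unique game $\mathcal G$ on a complete graph, with $R=2^{m^2}$, and a reasonable $\mathcal M$ such that $\operatorname{sdp}_{\mathcal M}(\mathcal G)\ge1$ but $\operatorname{sdp}_{\mathcal M}(\mathcal G[S])=0$ for every set $S$ of $m$ vertices.*

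Here $d=m(n-1)/n\ge m-1$. So in general $d$ must be at least of order $\sqrt{\log R}$.

*Proof.* Call $x$ feasible if all $x_{i,a}$ are unit vectors and $\sum_ax_{i,a}=0$ for every $i$. These are linear conditions on the Gram matrix, and they define a reasonable relaxation.

Take the alphabet $\mathbb F_2^{m^2}$ and the constraints $\pi_{j\leftarrow i}(a)=a+c_{ij}$, with independent uniform shifts $c_{ij}=c_{ji}$. For a nontrivial character $\chi$, let $M_\chi$ be the $n\times n$ matrix with zero diagonal and off-diagonal entries $\chi(c_{ij})$. Its entries above the diagonal are independent uniform signs. Counting closed walks of length four gives $\mathbb E\operatorname{tr}M_\chi^4\le2n^3$. Hence some choice of shifts satisfies $\sum_{\chi\ne1}\|M_\chi\|_{\mathrm{op}}^4\le2Rn^3$. For large $n$, this implies $\|M_\chi\|_{\mathrm{op}}\le(n-1)/2$ for all $\chi\ne1$.

Expand a feasible $x$ in characters of the label $a$. The trivial character does not occur, and $A$ acts on the $\chi$-component as $M_\chi/(n-1)$. Thus $\operatorname{cost}(x)=2-2\langle x,Ax\rangle\ge1$.

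On the other hand, $S$ contains fewer than $m^2$ edges, so their shifts span a proper subspace. Some nontrivial character $\chi$ equals $1$ on this subspace. For a fixed unit vector $e$, the assignment $x_{i,a}=\chi(a)e$ is feasible and has $\operatorname{cost}_S(x)=0$. ∎

## References

- **[BCCFM]** M. Bernasconi, M. Castiglioni, A. Celli, G. Farina, G. Malavolta. *A subsampling theorem for constraint satisfaction problems with large arity.* arXiv:2608.00203, 2026.
- **[BHHS]** B. Barak, M. Hardt, T. Holenstein, D. Steurer. *Subsampling mathematical relaxations and average-case complexity.* SODA 2011; arXiv:0911.5526. Numbering follows the arXiv version.
- **[BK]** I. Bender, R. Krauthgamer. *Optimal sample complexity for Max-Cut.* arXiv:2611.03205, 2026.
- **[BW]** X. Bei, W. Wu. *The optimizer's windfall: bounding hindsight gain under random restrictions.* arXiv:2611.03468, 2026.
- **[He]** S. He. *Testing MAX-CUT in the adjacency matrix model: tight non-adaptive bounds and a cubic adaptive lower bound.* arXiv:2611.00682, 2026.
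- **[LT]** M. Ledoux, M. Talagrand. *Probability in Banach Spaces.* Springer, 1991, Chapter 4.
- **[RV]** M. Rudelson, R. Vershynin. *Sampling from large matrices: an approach through geometric functional analysis.* Journal of the ACM 54(4), Article 21, 2007.
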